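\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[american]{babel}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Greg}{G_{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Brauer character values of torsion units]
{Brauer character values of torsion units\\ and traces of lifted matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a $p$-regular torsion unit $u$ in the group ring of a finite group,
a theorem of Hertweck expresses the value of a Brauer character at $u$
through the partial augmentations of $u$. A short proof is given which
uses no theorem of ordinary or modular representation theory: the
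representing matrices are lifted arbitrarily to characteristic zero, and
a high $p$-power of their linear combination is multiplied out.
The vanishing of the partial augmentations of $u$ on $p$-singular classes,
a prerequisite of the original proof, is obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

The subject of this note is the formula which makes Brauer characters
applicable to torsion units in group rings.
Let $G$ be a finite group, and let $(K,R,k)$ be a $p$-modular system with
$K$ of characteristic zero. If $u=\sum_{g\in G}a_{g}g$ lies in $RG$, then
adding up its coefficients over a conjugacy class $x^{G}$ gives the partial
augmentation $\varepsilon_{x}(u)$. Elements of finite order prime to $p$ are
called $p$-regular, the other elements of finite order $p$-singular.

A representation $\Theta$ of $G$ over $k$ extends to $RG$. Its Brauer
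character $\varphi$ can therefore be evaluated at a $p$-regular torsion unit
$u$, by lifting the eigenvalues of $\Theta(u)$ to roots of unity in
characteristic zero and adding them. Although this lifting is not additive,
Hertweck \cite[Theorem~3.2]{He:06} proved, for $u$ of augmentation one, that
\begin{align}\label{Main}
\varphi(u)=
\sum_{\substack{x^{G}:\; x\text{ is}\\ \text{$p$-regular}}}
\varepsilon_{x}(u)\varphi(x).
\end{align}
With this formula he extended the method of Luthar and Passi \cite{LuPa:89}
for torsion units of $\ZZ G$ to what is now known as the HeLP method.
Accounts of the method can be found in \cite{BaMa:18,dR:18}.

The proof in \cite{He:06}, summarized again in \cite[\S2]{He:08}, has two
steps. First, $\varepsilon_{y}(u)=0$ is shown for $p$-singular $y$
(for $\ZZ G$, this goes back to \cite[Theorem~2.7]{MaRiSeWe:87}). To this end
a double action lattice is proved to be projective, and Green's theorem on
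zeros of characters is applied. Second, the formula is transferred from
ordinary characters to Brauer characters by means of the decomposition
matrix and the non-singularity of the Cartan matrix. In the second step one
could instead quote Brauer's theorem that $\varphi$ extends to a generalized
character of $G$ (see \cite[\S18.4]{Ser:77}), which rests on his induction
theorem.

We shall prove (\ref{Main}) directly from the definition of $\varphi$.
No ordinary characters occur, nor do simple or projective modules.
In Section~\ref{Sec:BC}, the binomial theorem is used to approximate Brauer
character values by traces of $p$-power powers of lifted matrices.
In Section~\ref{Sec:PA}, one such power is multiplied out and its terms are
sorted into orbits under rotation. This yields both (\ref{Main}) and the
vanishing on $p$-singular classes (Theorem~\ref{MT}).

Both tools are classical. Proposition~\ref{P1} is Teichm\"uller's
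description of multiplicative representatives as limits of $p$-power powers
(see \cite[Chapter~II, \S4]{Ser:79}), applied to eigenvalues.
Rotation of words is the necklace proof of Fermat's little theorem; for
traces of integer matrices, see \cite{Ste:17}. It is the usual source of
congruences modulo $p$ between partial augmentations
(see \cite[\S7]{Seh:93}, \cite[\S3]{BaMa:18}, \cite{BoMa:21}), and
Cliff \cite{Cli:80} used it modulo higher powers of $p$ to study idempotents
in group rings. Our orbit count is of Cliff's kind. What appears to be new is
its application to the difference between a class function on $G$ and the
trace of an arbitrary, non-multiplicative lift of $\Theta$.

\section{Brauer character values}\label{Sec:BC}

To have all eigenvalues at hand, we extend the absolute value of $K$ to an
algebraic closure (see \cite[Chapter~XII]{Lan:02}), which changes neither
side of (\ref{Main}). So from now on, $K$ is an algebraically closed field
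with a non-archimedean absolute value such that $0<\abs{p}<1$, the ring $R$
consists of the elements of absolute value at most $1$, and $k$ is its
residue field. Reduction from $R$ to $k$ is indicated by a bar.

A monic polynomial over $R$ has all its roots in $R$. Since $X^{n}-1$ is
separable over $k$ when $p\nmid n$, each root of unity in $k$ lifts to a
unique $p$-regular root of unity in $R$.
Fix a representation $\Theta:G\rightarrow\mathrm{GL}(d,k)$, and extend it to
a ring homomorphism on $RG$ by
$\Theta(\sum a_{g}g)=\sum\bar{a}_{g}\Theta(g)$. For a $p$-regular torsion
unit $z$ of $RG$, the value $\varphi(z)$ is by definition the sum of these
lifts of the $d$ eigenvalues of $\Theta(z)$. On the set $\Greg$ of
$p$-regular elements of $G$ this is the usual Brauer character, which is
constant on conjugacy classes.

\begin{proposition}\label{P1}
Let $z$ be a torsion unit of $RG$, and let $B$ be any matrix over $R$ with
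$\bar{B}=\Theta(z)$. As $q$ tends to infinity through powers of $p$
\textup{(}so that $z^{q}$ is eventually $p$-regular\textup{)},
\[ \tr(B^{q})-\varphi(z^{q})\longrightarrow 0. \]
\end{proposition}
\begin{proof}
The eigenvalues of $B$ lie in $R$ and reduce to those of $\Theta(z)$.
So they can be written as $\zeta_{i}(1+t_{i})$, with $p$-regular roots of
unity $\zeta_{i}$ and $\abs{t_{i}}<1$. For large $q$,
\[ \tr(B^{q})-\varphi(z^{q})=
\sum_{i=1}^{d}\zeta_{i}^{q}\big((1+t_{i})^{q}-1\big). \]
Let $c<1$ be the maximum of $\abs{p}$ and the $\abs{t_{i}}$.
If $\abs{t}\leq c$, then $\abs{(1+t)^{p}-1}\leq c\abs{t}$, because
$(1+t)^{p}-1\in pt+t^{2}R$. By induction,
$\abs{(1+t_{i})^{p^{n}}-1}\leq c^{n+1}$, which tends to $0$.
\end{proof}

\section{Partial augmentations}\label{Sec:PA}

We can now prove Hertweck's theorem. No condition on the augmentation of $u$
is needed.

\begin{theorem}\label{MT}
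Let $\varphi$ be a Brauer character of $G$, and let $u$ be a $p$-regular
torsion unit of $RG$. If $x_{1},\dotsc,x_{r}$ represent the $p$-regular
conjugacy classes of $G$, then
\[ \varphi(u)=\sum_{l=1}^{r}\varepsilon_{x_{l}}(u)\varphi(x_{l}). \]
Moreover, $\varepsilon_{y}(u)=0$ for all $p$-singular $y\in G$.
\end{theorem}
\begin{proof}
Let $f:G\rightarrow R$ be any class function which agrees with $\varphi$ on
$\Greg$. Extend it linearly to $RG$, so that
$f(u)=\sum_{x^{G}}\varepsilon_{x}(u)f(x)$. It suffices to show that
$\varphi(u)=f(u)$. Indeed, taking $f$ to be zero outside $\Greg$ then gives
the formula, and changing its value on $y^{G}$ from $0$ to $1$ gives
$\varepsilon_{y}(u)=0$.

Write $u=\sum_{g\in G}a_{g}g$, and let $\Theta$ afford $\varphi$.
For each $g\in G$, choose any matrix $A_{g}$ over $R$ with
$\bar{A}_{g}=\Theta(g)$. Then $A=\sum_{g\in G}a_{g}A_{g}$ reduces to
$\Theta(u)$. For a word $w=(g_{1},\dotsc,g_{m})\in G^{m}$, set
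\[ \delta(w)=a_{g_{1}}\dotsm a_{g_{m}}
\big(\tr(A_{g_{1}}\dotsm A_{g_{m}})-f(g_{1}\dotsm g_{m})\big)\in R. \]
Multiplying out $A^{m}$ and $u^{m}$ gives
\[ \tr(A^{m})-f(u^{m})=\sum_{w\in G^{m}}\delta(w). \]

Let $m=sq$, where $s$ and $q$ are powers of $p$. The cyclic group of order
$m$ acts on $G^{m}$ by rotating words, and $\delta$ is constant on its
orbits, since $\tr(XY)=\tr(YX)$ and $f(gh)=f(hg)$. The orbit lengths are
powers of $p$, so an orbit of length greater than $s$ contributes an element
of $sR$ to the sum. The remaining words are those fixed by rotation through
$s$ places, that is, the $q$-fold repetitions $v^{q}$ of the words
$v\in G^{s}$. Hence
\begin{align}\label{Cong}
\tr(A^{sq})-f(u^{sq})\equiv\sum_{v\in G^{s}}\delta(v^{q}) \mod{sR}.
\end{align}

Since $u$ is $p$-regular, infinitely many powers of $p$ are congruent to $1$
modulo the order of $u$. Take $s$ and $q$ among these, so that $u^{sq}=u$.
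Keep $s$ fixed and let $q$ tend to infinity. By Proposition~\ref{P1}, applied
to $u$ and $A$, the left side of (\ref{Cong}) tends to $\varphi(u)-f(u)$.
On the right side, for $v=(g_{1},\dotsc,g_{s})$, put
$a=a_{g_{1}}\dotsm a_{g_{s}}$, $B=A_{g_{1}}\dotsm A_{g_{s}}$ and
$g=g_{1}\dotsm g_{s}$. Then $\bar{B}=\Theta(g)$, and $g^{q}\in\Greg$ for
large $q$, so the same proposition gives
\[ \delta(v^{q})=a^{q}\big(\tr(B^{q})-\varphi(g^{q})\big)
\longrightarrow 0. \]
As $G^{s}$ is a fixed finite set, the right side of (\ref{Cong}) tends to
$0$. Therefore $\abs{\varphi(u)-f(u)}\leq\abs{s}$. This holds for arbitrarily
large powers $s$ of $p$, so $\varphi(u)=f(u)$.
\end{proof}

\begin{remark}
Only words with letters in the support of $u$ contribute to the sums above.
The proof therefore remains valid for an infinite group $G$ in which every
element has finite order, and a finite-dimensional representation $\Theta$.
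\end{remark}

\begin{remark}
A reader who takes character theory for granted can use the function $f$ to
remove Green's theorem from the argument of \cite{He:06} as well.
Work over a sufficiently large $p$-modular system, and write $f$ as a linear
combination of the ordinary irreducible characters, each afforded by a
lattice. On $p$-regular torsion units, the character of a lattice agrees with
the Brauer character of its reduction. Putting these reductions and $\Theta$
into block triangular form, we obtain constants $c_{j}$ such that
$f(z)-\varphi(z)=\sum_{j}c_{j}\varphi_{j}(z)$ for all $p$-regular torsion
units $z$, where the $\varphi_{j}$ are the irreducible Brauer characters.
The left side vanishes on $\Greg$, where the $\varphi_{j}$ are linearly
independent (see \cite[\S18.2]{Ser:77}). So all $c_{j}$ are zero, and
$f(u)=\varphi(u)$. None of this theory is needed in the proof of
Theorem~\ref{MT} given above.
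\end{remark}

\end{document}
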